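\documentclass[a4paper,11pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\let\leq\leqslant
\let\geq\geqslant
\def\calF{\mathcal{F}}
\def\calG{\mathcal{G}}
\def\calP{\mathcal{P}}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\last}{last}

\title{Coloring pierced unions of arc-connected sets with polynomially many colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An ordered graph is semicapped if, for any vertices $a<b<c<d$, the edges $ac$ and $bd$ force at least one of the edges $ad$ and $bc$.
It is proved that semicapped graphs with clique number $\omega$ have chromatic number $O(\omega^{11}\log^3\omega)$.
It follows that, for sets in the plane pierced by a common line, polynomial $\chi$-boundedness is preserved under unions of boundedly many arc-connected parts that meet the line.
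\end{abstract}

\maketitle

\section{Introduction}

We write $\chi(G)$ for the \emph{chromatic number} of a graph $G$, the least number of independent sets that cover its vertices, and $\omega(G)$ for its \emph{clique number}, the largest number of pairwise adjacent vertices.
A class of graphs is \emph{$\chi$-bounded} if $\chi$ is bounded by a function of $\omega$ on that class, and \emph{polynomially $\chi$-bounded} if this function can be taken to be a polynomial.
Bria\'nski, Davies and Walczak \cite{BDW24} showed that the two notions differ, even for hereditary classes.

For a finite indexed family of sets $\calF$, the symbols $\chi(\calF)$ and $\omega(\calF)$ refer to its \emph{intersection graph}, in which two members are adjacent when they have a common point.
A family of sets in the plane is \emph{pierced} by a line $L$ if each member meets $L$ in a nonempty segment, possibly a single point.

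The $\chi$-boundedness of pierced families was established in stages.
McGuinness \cite{McG96,McG00} treated L-shapes and triangle-free simple families of arc-connected sets, where \emph{simple} means that all intersections of members are arc-connected.
Suk \cite{Suk14} treated simple families of $x$-monotone curves, and Laso\'n, Micek, Pawlik and Walczak \cite{LMPW14} treated all simple families of compact arc-connected sets.
Rok and Walczak \cite{RW19} removed the assumption of simplicity.
The bounds in \cite{LMPW14,RW19} are double exponential in the clique number.

Polynomial bounds have been obtained for particular shapes.
Davies and McCarty \cite{DM21} found one for circle graphs, which together with a result of Krawczyk and Walczak \cite{KW17} gives one for interval filament graphs.
Davies, Krawczyk, McCarty and Walczak \cite{DKMW23a} found one for grounded L-shapes.
We prove a polynomial bound that puts no restriction on the shapes of the sets or on how often they cross.
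Instead, it asks that the sets can be split into a bounded number of parts that are easy to color separately.

\begin{theorem}\label{thm:union}
For every\/ $b\geq 1$, there is a polynomial\/ $p_b$ with the following property.
Let\/ $\calF$ be a finite family of sets in the plane pierced by a line\/ $L$.
Suppose that every\/ $X\in\calF$ is a union\/ $X_1\cup\cdots\cup X_b$ of arc-connected sets, each of which intersects\/ $L$, and let\/ $\calF_i=(X_i)_{X\in\calF}$.
Then
\[\chi(\calF)\leq p_b(\omega(\calF))\cdot\chi(\calF_1)\cdots\chi(\calF_b).\]
\end{theorem}

Since $\omega(\calF_i)\leq\omega(\calF)$, the bound is polynomial in $\omega(\calF)$ whenever each $\calF_i$ comes from a polynomially $\chi$-bounded class, such as axis-aligned rectangles \cite{AG60} or grounded L-shapes.
We know of no earlier polynomial bound even when $b=2$ and each of $\calF_1$, $\calF_2$ consists of pairwise disjoint curves.
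The line cannot be dispensed with: an L-shape is the union of a horizontal and a vertical segment, and arbitrary families of L-shapes are not $\chi$-bounded \cite{PKK+13}.

Theorem \ref{thm:union} comes from a combinatorial result.
An \emph{ordered graph} is a graph with a linear order on its vertices.
Edges $ac$ and $bd$ \emph{cross} if $a<b<c<d$.
We call an ordered graph \emph{semicapped} if for every such pair of crossing edges, at least one of $ad$ and $bc$ is an edge.
In the notation of Feuilloley, Habib and Sorondo \cite{FHS26}, these are the ordered graphs that avoid the pattern $P_{bd}$.

\begin{theorem}\label{thm:main}
Every semicapped graph with clique number at most\/ $k$, where\/ $k\geq 2$, has chromatic number\/ $O(k^{11}\log^3k)$.
\end{theorem}

The two ways of fixing one alternative in the definition have been studied separately.
Always requiring $bc$ gives the \emph{max point-tolerance graphs} \cite{CCF+17}, which are intersection graphs of rectangles.
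Always requiring $ad$ gives the \emph{capped graphs}, which govern the coloring of polygon visibility graphs.
Davies, Krawczyk, McCarty and Walczak \cite{DKMW23b} conjectured that capped graphs are polynomially $\chi$-bounded, and Wang \cite{Wan26} recently proved this with a cubic bound.
Theorem \ref{thm:main} extends both cases, with a larger exponent, to graphs in which the alternative may change from one crossing to another.
For an example of such a graph, take points $z_1,\ldots,z_n$ ordered from left to right and lines $\ell_1,\ldots,\ell_n$ of increasing slopes, and join $i<j$ when $z_j$ lies above $\ell_i$.

Wang's theorem is the closest earlier result.
Its proof assigns ranks to edges and uses the forced edge $ad$ to compare them, which is not possible here.
We instead start from an optimal coloring, with $N$ colors say, and use it to split the graph into $k$ induced subgraphs of average degree $O(kN)$.
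We then color these subgraphs again with a number of colors that is polynomial in $k$ and $\log N$.
The resulting inequality bounds $N$.

Several ingredients have known sources.
The idea of meeting all increasing induced three-vertex paths by few edges, chosen as first and last neighbors within independent sets, is Wang's \cite{Wan26}.
The repeated halving of intervals is modeled on the pillars of Davies and McCarty \cite{DM21}.
Coloring along the branches of a decomposition by an on-line rule follows Krawczyk and Walczak \cite{KW17}.

Our results fall short of a polynomial bound for all pierced families.
We leave that question unanswered, together with an intermediate one.

\begin{problem}
Are the families of compact arc-connected sets pierced by a common line polynomially $\chi$-bounded?
\end{problem}

\begin{problem}
Does Theorem \ref{thm:union} remain true if the members of $\calF$ are arc-connected but their parts are not required to intersect $L$?
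\end{problem}

\section{Topological preliminaries}

An \emph{arc} is a homeomorphic image of $[0,1]$, and a set is \emph{arc-connected} if it contains an arc between any two of its points.
If an arc between $x$ and $z$ and an arc between $z$ and $y$ are given, with $x\neq y$, then their union contains an arc between $x$ and $y$.

Let $L$ be a line and $H$ be one of the two open halfplanes bounded by $L$.
An \emph{$H$-arc} is an arc with both endpoints on $L$ and all other points in $H$.
We need one standard consequence of the Jordan curve theorem.
If $x_1$, $x_2$, $x_3$, $x_4$ are distinct points in this order on $L$, then any $H$-arc between $x_1$ and $x_3$ and any $H$-arc between $x_2$ and $x_4$ have a common point in $H$.

\section{Pierced families}

In this section, we derive Theorem \ref{thm:union} from Theorem \ref{thm:main}.
Let $\calF$ and $L$ be as in Theorem \ref{thm:union}, and let $k=\omega(\calF)$.
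Call $X\cap L$ the \emph{base} of $X$.
The bases form an interval graph with clique number at most $k$, so they can be properly colored with $k$ colors.
Combine this coloring with optimal colorings of $\calF_1,\ldots,\calF_b$.
This splits $\calF$ into at most $k\chi(\calF_1)\cdots\chi(\calF_b)$ subfamilies $\calG$ with the following properties:
\begin{itemize}
\item the bases of the members of $\calG$ are pairwise disjoint,
\item for each $i$, the parts $X_i$ with $X\in\calG$ are pairwise disjoint.
\end{itemize}
Fix such a subfamily $\calG$, and order it by the positions of the bases on $L$.
For an open halfplane $H$ bounded by $L$ and distinct $i,j\in\{1,\ldots,b\}$, let $G_{H,i,j}$ be the ordered graph on $\calG$ in which $X<Y$ are adjacent when $X_i\cap Y_j\cap H\neq\emptyset$.

\begin{lemma}\label{lem:geometry}
The graph\/ $G_{H,i,j}$ is semicapped.
\end{lemma}

\begin{proof}
Let $A<B<C<D$, and suppose that $AC$ and $BD$ are edges.
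Choose $z\in A_i\cap C_j\cap H$.
Each of $A_i$ and $C_j$ contains an arc from $z$ to $L$, which we stop at its first point on $L$.
Hence $A_i\cup C_j$ contains an $H$-arc between the bases of $A$ and $C$.
In the same way, $B_i\cup D_j$ contains an $H$-arc between the bases of $B$ and $D$.
The two arcs meet at a point of $H$.
As $A_i\cap B_i$ and $C_j\cap D_j$ are empty, this point lies in $A_i\cap D_j$ or in $B_i\cap C_j$.
Thus $AD$ or $BC$ is an edge.
\end{proof}

The intersection graph of $\calG$ is the union of the $2b(b-1)$ graphs $G_{H,i,j}$, each of which has clique number at most $k$.
By Theorem \ref{thm:main}, each of them has a proper coloring with a number of colors polynomial in $k$.
The product of these colorings is a proper coloring of $\calG$, and Theorem \ref{thm:union} follows.

\section{Kinks}

From now on, all graphs are finite and ordered, and logarithms are binary.
Induced subgraphs of a semicapped graph are semicapped, and so is the graph with the reversed order.
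An \emph{interval} is a nonempty set of consecutive vertices, and a \emph{gap} is the place between two consecutive vertices.

A \emph{kink} is a triple of vertices $(x,v,y)$ such that $x<v<y$, the pairs $xv$ and $vy$ are edges, and $xy$ is not an edge.
In a graph without kinks, every increasing path is a clique.
Such a graph $G$ can therefore be properly colored with $\omega(G)$ colors, by giving each vertex the length of the longest increasing path that ends in it.

\begin{lemma}\label{lem:kink}
Let\/ $(x,v,y)$ be a kink in a semicapped graph, let\/ $t$ be a neighbor of\/ $x$, and let\/ $r$ be a neighbor of\/ $y$.
\begin{enumerate}
\item[(i)] If\/ $v<t<y$, then\/ $vt$ is an edge.
\item[(ii)] If\/ $x<r<v$, then\/ $rv$ is an edge.
\item[(iii)] If\/ $r<x$ and\/ $y<t$, then\/ $rt$ is an edge.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the definition to the crossing edges $xt,vy$ in (i), to $xv,ry$ in (ii), and to $ry,xt$ in (iii).
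Each time, one of the two alternatives is the non-edge $xy$.
\end{proof}

The next lemma takes care of graphs with few vertices.

\begin{lemma}\label{lem:small}
A semicapped graph with at most\/ $n$ vertices, where\/ $n\geq 2$, and with clique number at most\/ $k$ has chromatic number at most\/ $2k^2\lceil\log n\rceil$.
\end{lemma}

\begin{proof}
Let $d=\lceil\log n\rceil$.
Split the vertex set into two intervals of nearly equal sizes, and continue recursively down to singletons.
Every vertex belongs to at most $d$ intervals that get split.
For a kink $(x,v,y)$, let $J$ be the smallest interval of the recursion that contains both $x$ and $y$.
Then $x$ is in the left half of $J$ and $y$ is in the right half.
If $v$ is in the left half, charge the edge $xv$ to $x$.
Otherwise, charge the edge $vy$ to $y$.

Suppose that $xv$ and $xt$, with $v<t$, are both charged to $x$ in the left half of the same $J$.
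There is a kink $(x,v,y)$ with $y$ in the right half, so $v<t<y$, and $vt$ is an edge by Lemma \ref{lem:kink}(i).
Hence at most $k-1$ edges are charged to $x$ within $J$.
By Lemma \ref{lem:kink}(ii), the same holds for the vertices in the right half.

Every vertex thus receives at most $(k-1)d$ edges in total.
The graph formed by the charged edges is $2(k-1)d$-degenerate, so it has a proper coloring with $2kd$ colors.
No color class contains a kink, so each class can be properly colored with $k$ colors.
\end{proof}

A graph is \emph{$t$-sparse} if every set $X$ of its vertices spans at most $t|X|$ edges.
The following lemma turns any proper coloring into a partition into sparse graphs.
The number of parts does not depend on the number of colors.

\begin{lemma}\label{lem:partition}
Let\/ $G$ be a semicapped graph with\/ $\omega(G)\leq k$ and\/ $\chi(G)\leq N$.
The vertices of\/ $G$ can be partitioned into at most\/ $k$ sets, each inducing a\/ $(k+1)N$-sparse graph.
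\end{lemma}

\begin{proof}
Fix a proper coloring of $G$ with $N$ colors.
For a vertex $u$, let $\first(u)$ consist of the least neighbor of $u$ in each color class that contains a neighbor of $u$.
Define $\last(u)$ in the same way with the greatest neighbors.
Both sets have at most $N$ elements.
We show that
\begin{equation}\label{eq:extreme}
v\in\last(x)\cup\first(y)\quad\text{for every kink }(x,v,y).
\end{equation}
If this fails, then $x$ has a neighbor $t>v$ and $y$ has a neighbor $r<v$, both of the color of $v$.
Neither is adjacent to $v$, and we have $t\neq y$ and $r\neq x$ because $xy$ is not an edge.
Parts (i) and (ii) of Lemma \ref{lem:kink} give $y<t$ and $r<x$.
By part (iii), $rt$ is an edge, although $r$ and $t$ have the same color.
This proves \eqref{eq:extreme}.

Call $v$ a \emph{successor} of $u$ if $u<v$, $uv$ is an edge, and $u\notin\first(v)$.
Let $A_1=V(G)$, and let $A_{j+1}$ be the set of vertices with more than $kN$ successors in $A_j$.
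By induction, $A_1\supset A_2\supset\cdots$.

Suppose there is a vertex $v_1\in A_{k+1}$.
For $j=1,\ldots,k$, choose a successor $v_{j+1}$ of $v_j$ in $A_{k+1-j}$ that lies outside $\last(v_1)\cup\cdots\cup\last(v_j)$.
This is possible, as at most $kN$ vertices are excluded.
Assume inductively that $v_1,\ldots,v_j$ form a clique.
For $i<j$, we have $v_j\notin\last(v_i)\cup\first(v_{j+1})$, so $(v_i,v_j,v_{j+1})$ is not a kink, and therefore $v_iv_{j+1}$ is an edge.
It follows that $v_1,\ldots,v_{k+1}$ form a clique, which is a contradiction.

Hence the sets $A_j\setminus A_{j+1}$ with $1\leq j\leq k$ partition $V(G)$.
Let $X\subset A_j\setminus A_{j+1}$, and let $uv$ be an edge within $X$ with $u<v$.
Either $v$ is one of the at most $kN$ successors of $u$ in $A_j$, or $u$ is one of the at most $N$ members of $\first(v)$.
So $X$ spans at most $(k+1)N|X|$ edges.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

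The remaining ingredient is a bound for sparse graphs that depends only logarithmically on the sparsity.
Its proof is deferred to Section \ref{sec:lemma}.

\begin{lemma}\label{lem:sparse}
For integers\/ $k\geq 1$ and\/ $t\geq 2$, every\/ $t$-sparse semicapped graph with clique number at most\/ $k$ has chromatic number\/ $O(k^{10}\log^3t)$.
\end{lemma}

Let $G$ be a nonempty semicapped graph with $\omega(G)\leq k$, where $k\geq 2$, and let $N=\chi(G)$.
Partition $G$ by Lemma \ref{lem:partition}, and color the parts with disjoint sets of colors by Lemma \ref{lem:sparse}.
This gives
\begin{equation}\label{eq:self}
N\leq Ck^{11}\log^3\bigl((k+1)N\bigr)
\end{equation}
for an absolute constant $C$.
Since $\log^3x=O(\sqrt{x})$ for $x\geq 2$, it follows that $N=O(k^{11}\sqrt{kN})$, that is, $N=O(k^{23})$.
Substituting this into the right side of \eqref{eq:self} yields $N=O(k^{11}\log^3k)$, as required.

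\section{Proof of Lemma \ref{lem:sparse}}\label{sec:lemma}

An \emph{$s$-grid} is a pair of matchings of size $s$ such that every edge of one crosses every edge of the other.
Sparsity enters the proof only through the following observation.

\begin{claim}\label{cla:grid}
A\/ $t$-sparse semicapped graph has no\/ $(4t+1)$-grid.
\end{claim}

\begin{proof}
An $s$-grid has $4s$ vertices.
Each of its $s^2$ crossing pairs forces an edge between the two edges of the pair, and different pairs force different edges.
Hence $s^2\leq 4st$.
\end{proof}

Let $G$ be any semicapped graph with $\omega(G)\leq k$ and with no $s$-grid, where $s\geq 2$.
We describe a decomposition of $G$, which will be used twice, with different values of $s$.
Let $h=\lceil 2\log s\rceil+8$.
We say that an edge \emph{leaves} an interval if exactly one of its ends belongs to it.

We construct partitions $\calP_0=\{V(G)\},\calP_1,\calP_2,\ldots$ of $V(G)$ into intervals, where \emph{step $i$} refines $\calP_{i-1}$ to $\calP_i$.
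An edge is \emph{cut} in step $i$ if its ends lie in one interval of $\calP_{i-1}$ and in different intervals of $\calP_i$.
Alongside, we build a matching $M$, initially empty.
In each step, we add to $M$ a maximal set of pairwise disjoint edges that are cut in this step and have both ends unmatched so far.
A vertex matched in step $i$ has \emph{time} $i$.
For $J\in\calP_{i-1}$, the vertices of $J$ with time $i$ form a \emph{bag} of step $i$.
By maximality,
\begin{equation}\label{eq:together}
\text{adjacent vertices of times at least $i$ lie in one interval of $\calP_{i-1}$.}
\end{equation}
The construction ends with the partition into singletons, so the vertices that are never matched form an independent set.

The steps are grouped into \emph{phases}.
A phase consists of one \emph{opening step} followed by $h$ \emph{halving steps}.
A vertex is \emph{old} for a phase if it was matched before that phase.

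In the opening step, every current interval $J$ is treated as follows.
For $X\subset J$, let $\mu(X)$ be the maximum size of a matching whose edges leave $J$ and have an end in $X$.
Adding a vertex to $X$ increases $\mu(X)$ by at most $1$.
Thus, going from left to right, we can split $J$ into intervals $P_1<\cdots<P_m$, called \emph{pieces}, so that $\mu(P_j)=s$ for $j<m$ and $\mu(P_m)\leq s$.
If $\mu(J)<s$, then $J$ is the only piece.
An edge with both ends in $J$ \emph{jumps} a piece $P$ if it has one end before $P$ and the other after $P$.
It is \emph{long} if it jumps some piece.
When extending $M$ in this step, we first add a maximal set of disjoint long edges with unmatched ends, and only then other cut edges.

\begin{claim}\label{cla:pieces}
For every piece\/ $P$, the following holds:
\begin{enumerate}
\item[(i)] the edges that jump\/ $P$ contain no matching of size\/ $s$,
\item[(ii)] the long edges with an end in\/ $P$ contain no matching of size\/ $2s$,
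\item[(iii)] there is a set\/ $C_P$ of at most\/ $12s$ vertices such that for every edge\/ $zu$ with\/ $z\in P$ and\/ $u$ old, we have\/ $z\in C_P$ or\/ $u\in C_P$.
\end{enumerate}
\end{claim}

\begin{proof}
If some edge jumps $P$, then $P$ is not the last piece, so there are $s$ disjoint edges that leave $J$ and have an end in $P$.
All of them cross every edge that jumps $P$.
Since $G$ has no $s$-grid, (i) follows.
A long edge with an end in $P$ jumps one of the two pieces next to $P$, which gives (ii).

The edge of $M$ at an old vertex of $J$ was cut in an earlier phase, so it leaves $J$.
Therefore every piece contains at most $s$ old vertices.
Take a maximal matching among the edges $zu$ described in (iii).
At most $s$ of its edges leave $J$, and at most $2s$ are long.
Each of the others has an old end in $P$ or in a piece next to $P$, so there are at most $3s$ of them.
The ends of these at most $6s$ edges form the set $C_P$.
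\end{proof}

We now mark some gaps as \emph{critical} for $P$.
First, mark the gaps on both sides of every vertex of $C_P$.
Next, consider two vertices $a<a'$ of $C_P$.
Say that a vertex $z<a$ has \emph{type $1$} if it is adjacent to $a'$ but not to $a$, and \emph{type $2$} if it is adjacent to $a$ but not to $a'$.
If a vertex $z_2$ of type $2$ preceded a vertex $z_1$ of type $1$, then the crossing edges $z_2a$ and $z_1a'$ would contradict the assumption that $G$ is semicapped.
So if both types occur, a single gap separates them, and we mark one such gap.
Symmetrically, we mark one gap that separates the two analogous types among the vertices $z>a'$, if both occur.
The number of gaps critical for $P$ is at most
\[2|C_P|+2\binom{|C_P|}{2}\leq 156s^2<2^h.\]

In a halving step, every current interval with at least two vertices is split in two.
Such an interval lies within a piece $P$ of the current phase.
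We split it at a median of the gaps inside it that are critical for $P$, or at any gap if it contains none.
After $h$ halving steps, no current interval within $P$ has a gap critical for $P$ inside it.
We repeat phases until all intervals are singletons.

\begin{claim}\label{cla:nested}
Let\/ $K$ be an interval of the partition at the end of a phase.
For\/ $z\in K$, let\/ $R(z)$ be the set of neighbors of\/ $z$ that are greater than\/ $z$ and old for this phase.
The sets\/ $R(z)$ with\/ $z\in K$ form a chain under inclusion.
The same holds with ``less'' in place of ``greater''.
\end{claim}

\begin{proof}
Assume $|K|\geq 2$, and let $P$ be the piece containing $K$.
As $K$ contains no gap critical for $P$, it is disjoint from $C_P$.
By Claim \ref{cla:pieces}(iii), every $R(z)$ is contained in $C_P$, and hence lies after $K$.
If neither of $R(z)$ and $R(z')$ contains the other, pick one vertex from $R(z)\setminus R(z')$ and one from $R(z')\setminus R(z)$.
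The vertices $z$ and $z'$ have different types with respect to this pair.
So a critical gap lies between them, which is a contradiction.
The second statement is symmetric.
\end{proof}

These chains reduce the coloring of $G$ to the coloring of its bags.

\begin{claim}\label{cla:color}
If every bag has chromatic number at most\/ $T$, then\/ $\chi(G)\leq 1+2(h+1)k^4T$.
\end{claim}

\begin{proof}
Use one color for the vertices that are never matched.
Fix a proper coloring of every bag with colors $1,\ldots,T$.
Classify the matched vertices by their color and by their time modulo $2(h+1)$.
It suffices to color each class $W$ properly with $k^4$ colors.
By \eqref{eq:together}, adjacent vertices of equal time lie in one bag, so adjacent vertices of $W$ have different times.

For $z\in W$ of time at least $i$, let $R_i(z)$ be the set of neighbors of $z$ in $W$ that are greater than $z$ and have time less than $i$.
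We color $W$ with $k^2$ colors, in the order of increasing times, so that the following holds for every $i$:
\begin{enumerate}
\item[(a)] a vertex $v\in W$ of time $i$ receives a color that does not occur on $R_i(v)$,
\item[(b)] for $z\in W$ of time at least $i$, at most $k\cdot\omega(G[R_i(z)])$ colors occur on $R_i(z)$.
\end{enumerate}
Condition (b) is trivial for $i=1$, and it carries over from $i$ to $i+1$ if $W$ has no vertex of time $i$.

So suppose that $W$ has a vertex of time $i$, that the vertices of smaller times have been colored, and that (b) holds for $i$.
We treat each $J\in\calP_{i-1}$ separately.
Let $U$ be the set of vertices in $W\cap J$ of time at least $i$, and let $B\subset U$ consist of those of time exactly $i$.
The vertices of $W$ of time less than $i$ have time at most $i-2(h+1)$, so they are old for the phase that precedes the phase of step $i$.
The interval $J$ lies within an interval present at the end of that preceding phase.
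By Claim \ref{cla:nested}, the sets $R_i(z)$ with $z\in U$ form a chain.
(In the first two phases, they are all empty.)

We can therefore list the colors as $c_1,\ldots,c_{k^2}$ so that the colors occurring on each $R_i(z)$ with $z\in U$ form an initial segment of the list.
Let $\ell(z)=\omega(G[R_i(z)])$, and note that $0\leq\ell(z)\leq k-1$.
By (b), the initial segment for $z$ has length at most $k\ell(z)$.
Give every $v\in B$ the color $c_{k\ell(v)+1}$.
Then (a) holds, and at most $k$ colors are used on $B$.

To verify (b) for $i+1$, let $z\in U\setminus B$.
By \eqref{eq:together}, we have $R_{i+1}(z)=R_i(z)\cup Q$ for some $Q\subset B$.
If $\ell(v)<\ell(z)$ for all $v\in Q$, then all colors on $R_{i+1}(z)$ are among the first $k\ell(z)$ in the list, and (b) follows.
Otherwise, take $v\in Q$ with $\ell(v)\geq\ell(z)$.
The set $R_i(v)\cap R_i(z)$ equals $R_i(v)$ or $R_i(z)$, so it contains a clique of size $\ell(z)$.
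Adding $v$ gives a clique of size $\ell(z)+1$ in $R_{i+1}(z)$.
At most $k\ell(z)+k$ colors occur on $R_{i+1}(z)$, so (b) holds in this case as well.

By (a), this coloring distinguishes the ends of every edge of $G[W]$ whose greater end has the smaller time.
A symmetric coloring with $k^2$ colors handles the other edges, and the product of the two is proper on $G[W]$.
\end{proof}

It remains to color the bags.
The \emph{width} of an ordered graph is the maximum size of a matching whose edges all have their ends on opposite sides of one gap.

\begin{claim}\label{cla:bags}
Every bag can be partitioned into three sets, each inducing a graph whose components have width less than\/ $3s$.
\end{claim}

\begin{proof}
First, let $X$ be a subset of an interval $I$ such that $M$ matches every vertex of $X$ to a vertex outside $I$.
We show that $G[X]$ has width less than $2s$.
Otherwise, $G[X]$ has $2s$ disjoint edges passing over one gap, with left ends $u_1<\cdots<u_{2s}$.
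Those with left ends $u_1,\ldots,u_s$ form an $s$-grid with the edges of $M$ at $u_{s+1},\ldots,u_{2s}$, which is impossible.

A bag of a halving step consists of two such sets $X$, one on each side of the split, so the claim holds for it.

Now consider a bag of an opening step.
Let $B_1$ be the set of its vertices matched by long edges, and let $B_2$ be the rest.
Long edges were added to $M$ first, so no long edge has both ends in $B_2$.
Split $B_2$ in two according to the parity of the piece.
In each of the two sets, every component lies within one piece, and its vertices are matched outside that piece.
Hence it has width less than $2s$.

By Claim \ref{cla:pieces}(ii), every piece contains fewer than $2s$ vertices of $B_1$.
Given a gap of $G[B_1]$, let $P$ be the piece containing the vertex just before it.
An edge of $G[B_1]$ passing over the gap has an end in $P$ or jumps $P$.
By Claim \ref{cla:pieces}(i), $G[B_1]$ has width less than $3s$.
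\end{proof}

\begin{claim}\label{cla:width}
A semicapped graph of width less than\/ $w$, where\/ $w\geq 2$, and with clique number at most\/ $k$ has chromatic number\/ $O(k^6\log^2w)$.
\end{claim}

\begin{proof}
In such a graph, the edges leaving an interval contain no matching of size $2w$.
Every edge that crosses an edge $uv$ leaves the interval of vertices strictly between $u$ and $v$, so there is no $2w$-grid.
Apply the decomposition with $s=2w$.
In every opening step, we have $\mu(J)<s$ for all current intervals $J$, so nothing is split and the bags are empty.
A bag of a halving step consists of the ends of a matching over one gap, so it has fewer than $2w$ vertices.
By Lemma \ref{lem:small}, we can take $T=2k^2\lceil\log 2w\rceil$ in Claim \ref{cla:color}.
Since $h=O(\log w)$, the bound follows.
\end{proof}

Finally, let $G$ be a $t$-sparse semicapped graph with $\omega(G)\leq k$.
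By Claim \ref{cla:grid}, the decomposition applies to $G$ with $s=4t+1$, and then $h=O(\log t)$.
By Claims \ref{cla:bags} and \ref{cla:width}, all its bags have chromatic number $O(k^6\log^2t)$.
Claim \ref{cla:color} now gives $\chi(G)=O(k^{10}\log^3t)$.
This completes the proof of Lemma \ref{lem:sparse}.

\begin{thebibliography}{99}

\bibitem{AG60}
E.~Asplund and B.~Gr\"unbaum, On a coloring problem, \emph{Math.\ Scand.} 8 (1960), 181--188.

\bibitem{BDW24}
M.~Bria\'nski, J.~Davies, and B.~Walczak, Separating polynomial $\chi$-boundedness from $\chi$-boundedness, \emph{Combinatorica} 44 (2024), 1--8.

\bibitem{CCF+17}
D.~Catanzaro, S.~Chaplick, S.~Felsner, B.~V. Halld\'orsson, M.~M. Halld\'orsson, T.~Hixon, and J.~Stacho, Max point-tolerance graphs, \emph{Discrete Appl.\ Math.} 216 (2017), 84--97.

\bibitem{DKMW23b}
J.~Davies, T.~Krawczyk, R.~McCarty, and B.~Walczak, Colouring polygon visibility graphs and their generalizations, \emph{J.~Combin.\ Theory Ser.~B} 161 (2023), 268--300.

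\bibitem{DKMW23a}
J.~Davies, T.~Krawczyk, R.~McCarty, and B.~Walczak, Grounded L-graphs are polynomially $\chi$-bounded, \emph{Discrete Comput.\ Geom.} 70 (2023), 1523--1550.

\bibitem{DM21}
J.~Davies and R.~McCarty, Circle graphs are quadratically $\chi$-bounded, \emph{Bull.\ London Math.\ Soc.} 53 (2021), 673--679.

\bibitem{FHS26}
L.~Feuilloley, M.~Habib, and A.~Sorondo, Constrained intersection representations and forbidden patterns, arXiv:2611.16849, 2026.

\bibitem{KW17}
T.~Krawczyk and B.~Walczak, On-line approach to off-line coloring problems on graphs with geometric representations, \emph{Combinatorica} 37 (2017), 1139--1179.

\bibitem{LMPW14}
M.~Laso\'n, P.~Micek, A.~Pawlik, and B.~Walczak, Coloring intersection graphs of arc-connected sets in the plane, \emph{Discrete Comput.\ Geom.} 52 (2014), 399--415.

\bibitem{McG96}
S.~McGuinness, On bounding the chromatic number of L-graphs, \emph{Discrete Math.} 154 (1996), 179--187.

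\bibitem{McG00}
S.~McGuinness, Colouring arcwise connected sets in the plane I, \emph{Graphs Combin.} 16 (2000), 429--439.

\bibitem{PKK+13}
A.~Pawlik, J.~Kozik, T.~Krawczyk, M.~Laso\'n, P.~Micek, W.~T. Trotter, and B.~Walczak, Triangle-free geometric intersection graphs with large chromatic number, \emph{Discrete Comput.\ Geom.} 50 (2013), 714--726.

\bibitem{RW19}
A.~Rok and B.~Walczak, Outerstring graphs are $\chi$-bounded, \emph{SIAM J.~Discrete Math.} 33 (2019), 2181--2199.

\bibitem{Suk14}
A.~Suk, Coloring intersection graphs of $x$-monotone curves in the plane, \emph{Combinatorica} 34 (2014), 487--505.

\bibitem{Wan26}
H.~Wang, A cubic chromatic bound for capped graphs, arXiv:2610.37578, 2026.

\end{thebibliography}

\end{document}
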